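\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\hh}{\mathbb H^2}
\newcommand{\rr}{\mathbb R}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\newcommand{\sh}{\mathbb S^1_h}
\newcommand{\area}{\operatorname{area}}

\title{On complete minimal surfaces of finite topology in quotients of $\mathbb H^2\times\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete hyperbolic surface and $\sh$ the circle of length $h$. Hauswirth and Menezes described the minimal surfaces in $M\times\sh$ that are proper and have finite total curvature. We first remove properness: the total curvature is still a multiple of $2\pi$, given by a formula with one extra term, and there are five types of ends. We then show that, for $h$ below a universal constant, every complete embedded annular end either has finite total curvature or is eventually transverse to the vertical circles. This fails for every $h>\pi$. For arbitrary $h$, a properly immersed annular end over a funnel has finite total curvature as soon as its area grows more slowly than that of a horizontal slice.
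\end{abstract}

\section{Introduction}

A complete minimal surface in $\rr^3$ with finite total curvature has finite conformal type, and its total curvature is a multiple of $2\pi$ \cite{O}. Meeks and Rosenberg \cite{MR1} found a converse for doubly periodic surfaces: if the quotient is properly embedded and has finite topology, then it has finite total curvature.

In $\hr$, the total curvature formula is due to Hauswirth and Rosenberg \cite{HR}. The ends were described by Hauswirth, Nelli, Sa Earp and Toubiana \cite{HNST}, and characterized by Hauswirth, Menezes and Rodr\'iguez \cite{HMR}. Ponte \cite{P} extended the formula to products of pinched Hadamard surfaces with $\rr$.

Hauswirth and Menezes \cite{HM} considered $M\times\sh$, where $M$ is a hyperbolic surface of finite topology. They proved that a \emph{properly} immersed minimal surface $\Sigma$ of \emph{finite total curvature} satisfies $\int_\Sigma K=2\pi\chi(\Sigma)$, and that its ends are horizontal, vertical or helicoidal. When $M$ has finite area, Collin, Hauswirth and Rosenberg \cite{CHR} replaced finite total curvature by finite topology. In general neither hypothesis is automatic. A horizontal slice over a funnel has infinite total curvature, and Rodr\'iguez and Tinaglia \cite{RT} constructed non-proper periodic surfaces with finite total curvature in the quotient.

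This paper deals with both hypotheses. Without properness we prove that
$$\int_\Sigma K=2\pi\Big(\chi(\Sigma)-\sum_j m_j\Big),$$
with one integer $m_j\ge0$ for each end (Theorem \ref{formula}). Here $M$ may be any complete manifold of curvature at most $-1$, of any dimension. For an arbitrary complete hyperbolic surface $M$ we determine all the ends and decide which are proper (Theorem \ref{ends}). Two types occur besides those of \cite{HM}. Together, these two results contain the main theorem of \cite{HM}.

Next we drop the hypothesis on the total curvature. There is a universal $h_0>0$ such that, for $h\le h_0$, a complete embedded annular end of infinite total curvature is eventually transverse to the vertical circles (Theorem \ref{short}). Consequently, for such $h$, a properly embedded minimal surface of finite topology has finite total curvature unless its projection covers a whole end of $M$ of infinite area (Corollary \ref{cor}). Both statements are false for every $h>\pi$. We do not determine the best value of $h_0$. Finally, for all $h$ and for properly immersed annular ends, finite total curvature follows from an optimal condition on the area growth (Theorem \ref{gap}).

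\section{Preliminaries}

Let $M$ be a complete Riemannian manifold with sectional curvature at most $-1$, let $\sh=\rr/h\mathbb Z$, and put $\mathcal M=M\times\sh$. Surfaces are connected and oriented, and \emph{embedded} means injectively immersed. An \emph{end} $E$ is a complete minimal immersion of $\mathbb S^1\times[0,\infty)$, and we freely replace it by a subend. Intrinsic balls are denoted by $B(p,R)$ and ambient balls by $\mathbb B(p,R)$.

Let $X=(F,t):\Sigma\to\mathcal M$ be a conformal minimal immersion. Then $F$ is harmonic and $\eta=dt+i*dt$ is a holomorphic $1$-form. The Hopf differential of $F$ is $-\eta^2/4$. The Gauss equation gives
\begin{equation}\label{gauss}
K\le-(1-|\nabla t|^2)\le0 .
\end{equation}
Away from the zeros of $\eta$ we use a \emph{natural coordinate} $w=t+iu$ with $dw=\eta$, and we write $\Delta_0$ for its flat Laplacian. With $v=-\log|\nabla t|\ge0$, the induced metric is $e^{2v}|dw|^2$, and
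\begin{equation}\label{v}
|F_t|^2=e^{2v}-1,\qquad \Delta_0v=-Ke^{2v}\ge e^{2v}-1 .
\end{equation}

We recall the flat geometry of $\eta$ near a pole of order $k$ \cite[\S7]{St}. Write its period around the pole as $b+ia$. Thus $b\in h\mathbb Z$, and $a$ is the vertical flux.
\begin{itemize}
\item If $k=1$, then $w$ identifies the universal cover of a punctured neighborhood with a half-plane invariant under $w\mapsto w+b+ia$.
\item If $k=m+1\ge2$, a punctured neighborhood is covered by domains $H_j$, $j\in\mathbb Z/4m\mathbb Z$. A primitive $w$ of $\eta$ identifies $H_j$ with $\{\operatorname{Re}(i^{-j}w)>0\}$, and consecutive domains overlap in a quadrant. For some $c>0$, each point of $H_j$ with $|w|$ large is the center of a flat disk of radius $c|w|$ in the end.
\end{itemize}

Suppose now that $M=\hh/\Gamma$ is an oriented hyperbolic surface. Write the vertical component of the unit normal as $n_3=\tanh\omega$. Then $n_3$ is a Jacobi field, $e^v=\cosh\omega$, and there is an orthonormal frame $(e_1,e_2)$ along $F$ such that
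\begin{equation}\label{frame}
F_u=\cosh\omega\,e_1,\qquad F_t=\sinh\omega\,e_2,\qquad \nabla_ue_1=-\omega_t\,e_2,
\end{equation}
\begin{equation}\label{sg}
\Delta_0\omega=\sinh\omega\cosh\omega,\qquad\text{that is,}\qquad\Delta_\Sigma\,\omega=n_3
\end{equation}
(see \cite{HR,HM}). We use the half-plane model $\{(x,y):y>0\}$ of $\hh$. On the universal cover of an end, $F$ lifts to a map $\widetilde F=(x,y)$, equivariant under an element $\rho\in\Gamma$ called the \emph{holonomy} of the end.

If $M$ has finite topology, each of its ends has a metric $dr^2+f(r)^2d\xi^2$, with $r$ large and $\xi$ in a circle. Either $f=e^{-r}$ and the end is a cusp, or $f\in\{\cosh r,e^r,\sinh r\}$ and the end has infinite area. Following \cite{HM}, we denote the corresponding ends of $\mathcal M$ by $\mathcal M_+$ and $\mathcal M_-$.

Lastly, we need two results on embedded minimal disks in $\hr$. There are positive constants $\delta,\varepsilon<1$ and $R_0,R_1,C_1$ with the following properties.
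\begin{itemize}
\item[(CA)] Let $D$ be a compact embedded minimal disk whose injectivity radius function equals the distance to $\partial D$. If $R\le R_0$ and $\overline B(q,R)\subset D\setminus\partial D$, then the closure of the component of $D\cap\mathbb B(q,\delta R)$ through $q$ is a compact disk with boundary in $\partial\mathbb B(q,\delta R)$.
\item[(OS)] Let $R\le R_1$, and let $S_1,S_2\subset\overline{\mathbb B}(q,R)$ be disjoint compact embedded minimal disks with boundaries in $\partial\mathbb B(q,R)$. If $q\in S_1$ and $S_2$ meets $\mathbb B(q,\varepsilon R)$, then the second fundamental form of $S_1$ satisfies $|A|(q)\le C_1/R$.
\end{itemize}
The first is the chord-arc theorem of Meeks and Rosenberg \cite[Theorem 13]{MR2}, which extends \cite{CM2}; see also \cite[\S2]{MPR}. The second is the one-sided curvature estimate of Colding and Minicozzi \cite[Corollary 0.4]{CM1}, in its form for homogeneously regular three-manifolds used in \cite{MR2}.

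\section{Main results}

We begin with four lemmas. The first is a version of a decay estimate for harmonic maps \cite{Mi,HTTW}, also used in \cite{HR,HM}.

\begin{lemma}\label{decay}
Let a minimal immersion into $\mathcal M$ be parametrized by a natural coordinate on the disk $|w|<R$, $R\ge3$. At the center, $v\le Ce^{-R}$ and $|F_t|\le Ce^{-R/2}$, with $C$ universal. If $M$ is a hyperbolic surface, then also $|\omega|+|\omega_t|+|\omega_u|\le Ce^{-R/2}$ there.
\end{lemma}

\begin{proof}
On a unit disk centered at $w_0$, the function $V=\log\frac4{1-|w-w_0|^2}$ satisfies $\Delta_0V=\frac14e^{2V}\le e^{2V}-1$ and is infinite on the boundary. By \eqref{v}, $v-V$ has no positive maximum. Hence $v\le\log4$ on $|w|\le R-1$.

The function $\cosh t\cosh u$ solves $\Delta_0f=2f$ and is at least $\cosh|w|$. Since $\Delta_0v\ge2v$, the maximum principle gives
$$v\le\log4\;\frac{\cosh t\cosh u}{\cosh(R-1)}\qquad\text{on }|w|\le R-1 .$$
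This bounds $v$, $|F_t|$ and $|\omega|$ on the unit disk. The interior gradient estimate for \eqref{sg} bounds the derivatives of $\omega$.
\end{proof}

\begin{lemma}\label{inj}
If an end $E$ has infinite total curvature, then its injectivity radius at $p$ tends to infinity as $p$ diverges in $E$.
\end{lemma}

\begin{proof}
Suppose that it is at most $R$ along a divergent sequence $p_i$. As $K\le0$, for large $i$ there is a simple geodesic loop at $p_i$ of length at most $2R$. By Gauss--Bonnet this loop bounds no disk, so together with $\partial E$ it bounds a compact annulus $E_i$. These annuli exhaust $E$, and Gauss--Bonnet gives $\int_{E_i}|K|\le\pi+\int_{\partial E}|k_g|$. This is a contradiction.
\end{proof}

In the next two lemmas $M$ is a hyperbolic surface. For ends in $\mathcal M_+$, Lemma \ref{linear} is contained in \cite{CHR}. The proof below is a flux argument in the spirit of \cite{MR1}.

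\begin{lemma}\label{linear}
Let $E$ be an end with holonomy $(x,y)\mapsto(x+\tau,y)$, where $\tau=0$ is allowed. If $y\to+\infty$ at infinity in $E$, then $E$ has finite total curvature. In particular, this holds for every proper end in $\mathcal M_+$.
\end{lemma}

\begin{proof}
The Hessian of $\sigma=\log y$ in $\hh$ is $-dx^2/y^2$. Hence, on $E$,
$$\Delta\sigma=-|\nabla x|^2/y^2\le0,\qquad|\nabla\sigma|^2-\Delta\sigma=|dF|^2=2-|\nabla t|^2\ge1 .$$
So $\Phi(R)=\int_{\{\sigma=R\}}|\nabla\sigma|$ is nonincreasing for $R>\max_{\partial E}\sigma$. For almost every large $R$,
$$\area\{R\le\sigma\le R+1\}\le\int_R^{R+1}\Phi+\Phi(R)-\Phi(R+1)\le C .$$
By the coarea formula, there is a divergent sequence of regular level sets of $\sigma$ with bounded length. Each contains a curve that is essential in $E$. The injectivity radius is bounded along these curves, and Lemma \ref{inj} applies.
\end{proof}

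The last lemma compares $n_3$ with the separation between a surface and its translate by one period. It is important that the error is controlled by $n_3$ itself.

\begin{lemma}\label{sep}
There are universal constants $h_1,\varrho>0$ and $\Lambda\ge1$ with the following property. Let $h\le h_1$, let $S\subset\mathcal M$ be an embedded minimal surface, and let $U\subset S$ be an open set on which the injectivity radius of $S$ exceeds $2$. Then there is a nowhere vanishing function $\phi$ on $U$ such that, whenever $B(p,\varrho)\subset U$,
\begin{equation}\label{harnack}
\Lambda^{-1}\le\phi(q)/\phi(p)\le\Lambda\qquad\text{for }q\in B(p,\varrho),
\end{equation}
\begin{equation}\label{compare}
|n_3(p)-\phi(p)|\le\Lambda h\sup_{B(p,\varrho)}|n_3| .
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in U$. The geodesic disk $\overline B(p,2)$ lifts to an embedded disk $D\subset\hr$, with which we identify it. Let $T_\tau$ be the vertical translation by $\tau$. Since $S$ is embedded in $\mathcal M$,
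\begin{equation}\label{disjoint}
D\cap T_hD=\emptyset .
\end{equation}

We first bound the curvature. As $K\le0$, the injectivity radius function of $D$ is the distance to $\partial D$. Put $R_2=\min\{R_1,\frac\delta2R_0,\frac\delta4\}$ and assume $h<\varepsilon R_2/2$. By (CA), each $q\in B(p,1)$ lies in a compact disk $D'\subset D$ whose boundary is at ambient distance at least $2R_2$ from $q$. Choose $R\in[R_2/2,R_2]$ so that $\partial\mathbb B(q,R)$ is transverse to $D'$ and $T_hD'$. The components of $D'$ and $T_hD'$ in $\overline{\mathbb B}(q,R)$ through $q$ and $T_hq$ have their boundaries on the sphere. They are disks by the convex hull property, and they are disjoint by \eqref{disjoint}. So (OS) gives $|A|\le2C_1/R_2$ on $B(p,1)$.

It follows that, for a universal $\varrho>0$, the ball $B(p,8\varrho)$ is a graph of small slope over its tangent plane in normal coordinates, with universal bounds on all derivatives. Let $h_1$ be small and $0\le\tau\le h\le h_1$. By the implicit function theorem, $T_\tau B(p,4\varrho)$ contains the normal graph of a function $f_\tau$ over $B(p,2\varrho)$, depending smoothly on $\tau$, with $f_0=0$ and $\|f_\tau\|_{C^3}\le C\tau$. The value $f_\tau(q)$ is determined by continuation from $\tau=0$, so it depends neither on $p$ nor on the lift. Define $\phi=f_h/h$ on $U$.

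By \eqref{disjoint}, $\phi$ does not vanish. Both $0$ and $f_h$ solve the minimal surface equation for normal graphs over $B(p,2\varrho)$. Thus $f_h$ solves a homogeneous linear equation that is uniformly elliptic with universally bounded coefficients. Harnack's inequality gives \eqref{harnack}.

Write $\exp_p(f_\tau(p)N(p))=T_\tau p_\tau$, where $N$ is the unit normal, $p_\tau\in D$ and $d_D(p,p_\tau)\le C\tau$. Differentiate in $\tau$ and take the inner product with the unit normal of $T_\tau D$. The result is
$$(1+O(\tau))\,\partial_\tau f_\tau(p)=n_3(p_\tau).$$
The interior gradient estimate for the Jacobi equation gives $|\nabla n_3|\le C\sup_{B(p,\varrho)}|n_3|$ on $B(p,\varrho/2)$. Therefore
$$|\partial_\tau f_\tau(p)-n_3(p)|\le C\tau\sup_{B(p,\varrho)}|n_3| .$$
Averaging over $\tau\in[0,h]$ proves \eqref{compare}.
\end{proof}

\begin{definition}
Let $M$ be a hyperbolic surface. We distinguish the following types of ends.
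\begin{itemize}
\item A \emph{horizontal} end is a finite multigraph over a cusp on which $t$ tends to a constant and $|n_3|\to1$.
\item A \emph{vertical} or \emph{helicoidal} end has a lift which, in suitable half-plane coordinates, is given for $t\in\rr$ and $u\ge u_0$ by
\begin{equation}\label{model}
x=ct+O(e^{-\epsilon u}),\qquad y=e^u\big(1+O(e^{-2u})\big),\qquad\epsilon>0 .
\end{equation}
It is vertical if $c=0$, and is then asymptotic to $\gamma\times\sh$ for a half-geodesic $\gamma$ of $M$. It is helicoidal if $c\ne0$, and is then asymptotic to the quotient of the helicoidal plane $\{x=ct\}$.
\item A \emph{spiralling} end is covered by a half-plane on which $d(F(t,u),\gamma(u))$ decays exponentially with the distance to the boundary, where $\gamma$ is a closed unit speed geodesic. Such an end winds infinitely often along the torus $\gamma\times\sh$.
\item A \emph{polygonal} end with $2m$ sides is asymptotic to $\bigcup_i\gamma_i\times\sh$. Here the $\gamma_i$, $i\in\mathbb Z/2m\mathbb Z$, are complete unit speed geodesics, each asymptotic to the next. The end contains $2m$ half-planes, going alternately up and down, and on the $i$-th of them $d(F(t,u),\gamma_i(u))$ decays exponentially in $|w|$.
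\end{itemize}
\end{definition}

We can now state the first two theorems. Neither assumes properness.

\begin{theorem}\label{formula}
Let $M$ be a complete manifold with sectional curvature at most $-1$, and let $X:\Sigma\to M\times\sh$ be a complete minimal immersion with finite total curvature. Then:
\begin{enumerate}
\item $\Sigma$ is conformally a compact Riemann surface of genus $g$ minus finitely many points $p_1,\dots,p_n$, and $\eta$ extends meromorphically to these points.
\item Let $k_j$ be the order of the pole of $\eta$ at $p_j$, with $k_j=0$ if there is no pole, and put $m_j=\max\{k_j-1,0\}$. Then
$$\int_\Sigma K\,dA=2\pi\Big(2-2g-n-\sum_{j=1}^nm_j\Big).$$
\item If the end $p_j$ is proper, then $m_j=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conformal type is given by Huber's theorem \cite{Hu}. Parametrize an end $E$ by $z=e^{s+i\theta}$, $s\ge0$, and write its metric as $e^{2\lambda}(ds^2+d\theta^2)$. A bar denotes the mean over $\theta$, and $|\eta|$ denotes the modulus of the coefficient of $dz/z$. Thus $|\eta|=|\nabla t|e^\lambda$.

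\medskip
\textbf{Claim 1:} There is $\mu\ge0$ such that $\lambda\le\mu s+C$ and $\bar\lambda'(s)\to\mu$.

Let $\nu$ be the finite measure $-K\,dA/2\pi$ on $E$, with mass $\nu_0$. Its potential satisfies
$$P(z)=\int\log|1-z/\zeta|\,d\nu(\zeta)\le\nu_0\log(1+|z|).$$
The function $\lambda-P$ is harmonic on $|z|>1$, so it equals $\beta s+\operatorname{Re}G$ with $G$ holomorphic. By completeness, for a large integer $N$ the metric $|z^Ne^G||dz|$ gives infinite length to every path tending to $\infty$. A nowhere vanishing holomorphic function with this property has at most a pole at $\infty$ \cite[Lemma 9.6]{O}. Hence $\operatorname{Re}G\le C\log|z|$ near $\infty$, and so $G$ is bounded there.

Put $\mu=\nu_0+\beta$. Then $\lambda\le\mu s+C$, and $\bar\lambda'(s)=\beta+\nu\{|\zeta|<e^s\}\to\mu$. Completeness forces $\mu\ge0$. This proves the claim.

\medskip
Since $|\eta|\le e^\lambda\le C|z|^\mu$, item 1 follows. The circle $\{s=\mathrm{const}\}$ has total geodesic curvature $2\pi\bar\lambda'(s)$. By Gauss--Bonnet, $\int_\Sigma K=2\pi(\chi(\Sigma)-\sum_j\mu_j)$. Item 2 is therefore a consequence of the next claim.

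\medskip
\textbf{Claim 2:} $\mu=\max\{k-1,0\}$, where $k$ is the order of the pole at $E$.

If $k\ge1$, Lemma \ref{decay} and the flat geometry of $\eta$ show that $v$ is bounded near the puncture. Hence $\lambda=\log|\eta|+v=(k-1)s+O(1)$, and $\mu=k-1$. If $k=0$, then \eqref{gauss} gives
\begin{equation}\label{finitearea}
\area(E)\le\int|\eta|^2\,ds\,d\theta+\int_E|K|\,dA<\infty .
\end{equation}
By Jensen's inequality $\int e^{2\bar\lambda}ds<\infty$, so $\mu=0$. This proves the claim.

\medskip
Finally, let $k\ge2$. Along a half-line $\{u=\mathrm{const}\}$ of $H_0$, the function $|F_t|$ is integrable by Lemma \ref{decay}. This half-line diverges in $E$ and its image stays in a compact subset of $\mathcal M$. So $E$ is not proper.
\end{proof}

\begin{theorem}\label{ends}
Let $M$ be any complete oriented hyperbolic surface, and let $E$ be an end of finite total curvature in $M\times\sh$. Let $k$ be the order of the pole of $\eta$ and $a$ the vertical flux. Then $E$ is
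\begin{enumerate}
\item horizontal, if $k=0$;
\item vertical or helicoidal, if $k=1$ and $a=0$;
\item spiralling about a closed geodesic of length $|a|$, possibly multiply covered, if $k=1$ and $a\ne0$;
\item polygonal with $2(k-1)$ sides, if $k\ge2$.
\end{enumerate}
Helicoidal ends lie over cusps. The end $E$ is proper if and only if it is horizontal, helicoidal, or vertical over a divergent half-geodesic.
\end{theorem}

\begin{proof}
The preceding analysis applies to a single end, and we keep its notation.

\medskip
\textbf{Case 1:} $k=0$.

Here $t$ lifts to a real function with a limit at the puncture. By Claims 1 and 2, $\lambda\le C$ and $\bar\lambda=o(s)$.

We first show that $|n_3|\to1$. This is clear if $\eta\equiv0$. Otherwise $\log|\eta|=-ls+O(1)$ on a subend, for some integer $l\ge1$. From $e^\lambda=|\eta|\cosh\omega$ we get
\begin{equation}\label{om}
|\omega|=\lambda+ls+O(1).
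\end{equation}
So $\omega$ grows at most linearly. By \eqref{sg}, $\omega_{ss}+\omega_{\theta\theta}=n_3e^{2\lambda}$ is bounded. The function $f(s)=\|\omega-\bar\omega\|_{L^2(d\theta)}$ therefore satisfies $f''\ge f-C$ weakly. Having at most linear growth, it is bounded. By elliptic estimates, $\omega-\bar\omega$ is bounded. By \eqref{om} the mean of $|\omega|$ is $ls+o(s)$, so $|\omega|\to\infty$ uniformly and $|n_3|\to1$.

The function $e^{2\lambda}$ is subharmonic, and integrable by \eqref{finitearea}. Hence it tends to zero, and so do the lengths of the circles $\{s=\mathrm{const}\}$. Thus $\rho$ is trivial or parabolic. If it were trivial, $E$ would lift to $\hr$. Intrinsic unit balls of minimal surfaces in $\hr$ have area at least $\pi$ by monotonicity, which contradicts \eqref{finitearea}.

So we may assume $\rho(x,y)=(x+\tau,y)$ with $\tau\ne0$. Since $d(\widetilde F,\rho\widetilde F)\to0$, we have $y\to\infty$. Therefore $F$ maps a subend properly into a cusp. Being a local diffeomorphism, it is a finite covering over a smaller cusp.

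\medskip
\textbf{Case 2:} $k=1$ and $a=0$.

After a reflection in $t$ if necessary, the universal cover is $\{u\ge u_0\}$, and $\omega$ has period $b\ne0$ in $t$. By Lemma \ref{decay}, $\omega\to0$ as $u\to\infty$. The maximum principle for \eqref{sg} gives $|\omega|\le Ce^{-u}$, and so $\Delta_0\omega-\omega=O(e^{-3u})$. The nonconstant Fourier modes of the homogeneous equation decay at rate at least $\sqrt{1+4\pi^2/b^2}>1$. Separation of variables and interior estimates then give $c\in\rr$ and $\epsilon\in(0,1)$ with
\begin{equation}\label{fourier}
\omega=ce^{-u}+O(e^{-(1+\epsilon)u}),\qquad\omega_t=O(e^{-(1+\epsilon)u}).
\end{equation}

By \eqref{frame}, each curve $u\mapsto\widetilde F(t,u)$ has infinite length and geodesic curvature tending to zero. Hence it converges to an ideal point, and the angle $\vartheta$ between its tangent and the direction of that point tends to zero. The ideal point is independent of $t$, because $|F_t|$ is bounded. Place it at $\infty$. After reflecting $x$ if necessary,
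$$e_1=y(\sin\vartheta,\cos\vartheta),\qquad e_2=y(\cos\vartheta,-\sin\vartheta).$$
Since $\nabla e_1=(d\vartheta-dx/y)e_2$, equations \eqref{frame} give $\vartheta_u=\cosh\omega\sin\vartheta-\omega_t$. Taking $\vartheta\in[-\pi,\pi]$, we get $\partial_u|\vartheta|\ge-|\omega_t|$. Thus
$$|\vartheta|\le\int_u^\infty|\omega_t|=O(e^{-(1+\epsilon)u}).$$
It follows that
$$(\log y)_u=\cosh\omega\cos\vartheta=1+O(e^{-2u}),\qquad(\log y)_t=-\sinh\omega\sin\vartheta=O(e^{-2u}).$$
After a dilation, $y=e^u(1+O(e^{-2u}))$. Using \eqref{fourier} once more,
$$x_u=y\cosh\omega\sin\vartheta=O(e^{-\epsilon u}),\qquad x_t=y\sinh\omega\cos\vartheta=c+O(e^{-\epsilon u}).$$
After a translation in $x$, this gives \eqref{model}.

The holonomy fixes $\infty$, and \eqref{model} shows that $\rho(x,y)=(x+cb,y)$. If $c\ne0$, then $\rho$ is parabolic and $E$ goes properly into a cusp. If $c=0$, then $E$ is proper exactly when the half-geodesic $\{x=0,\ y\ge1\}$ diverges in $M$.

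\medskip
\textbf{Case 3:} $k=1$ and $a\ne0$.

After a reflection in $t$ if necessary, the universal cover is $\{t\ge bu/a\}$. By Lemma \ref{decay}, $\omega$ and its gradient decay exponentially in $t-bu/a$. So $\widetilde F(t,u)$ converges exponentially to a curve $\widetilde\gamma(u)$ as $t\to+\infty$. By \eqref{frame}, the curves $\widetilde F(t,\cdot)$ have speed tending to $1$ and curvature tending to $0$, locally uniformly in $u$. Hence $\widetilde\gamma$ is a unit speed geodesic.

Passing to the limit in $\widetilde F(t+b,u+a)=\rho\widetilde F(t,u)$ gives $\widetilde\gamma(u+a)=\rho\widetilde\gamma(u)$. So $\widetilde\gamma$ projects to a geodesic that closes up after length $|a|$. The half-lines $\{u=\mathrm{const}\}$ diverge in $E$ and have bounded image, so $E$ is not proper.

\medskip
\textbf{Case 4:} $k=m+1\ge2$.

On each $H_j$, Lemma \ref{decay} shows that $\omega$ and its gradient decay exponentially in $|w|$. For even $j$, the domain $H_j$ is a half-plane $\{\pm\operatorname{Re}w>0\}$, with alternating signs. As in Case 3, $F(t,u)$ converges there to a complete geodesic $\gamma_{j/2}(u)$, with error exponentially small in $|w|$.

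For odd $j$, the domain $H_j$ is a half-plane $\{\pm u>0\}$. Its overlaps with $H_{j-1}$ and $H_{j+1}$ show that the two limits of $F(t,u)$ as $|t|\to\infty$ lie on $\gamma_{(j-1)/2}$ and $\gamma_{(j+1)/2}$. The point $F(t,u)$ is within $\int_\rr|F_t|\,dt$ of both limits, and this integral tends to zero as $|u|\to\infty$. So consecutive geodesics are asymptotic, and the whole end is asymptotic to $\bigcup_i\gamma_i\times\sh$. The end is not proper by Theorem \ref{formula}.
\end{proof}

\begin{remark}
Case 4 follows the analysis of ends in $\hr$ in \cite{HR,HNST}. The behavior in Case 3 is familiar for harmonic diffeomorphisms whose Hopf differential has a double pole \cite{W}.

All five types occur. For the first three see \cite{HM,CHR}. The graph $t=\log\tanh(r/2)$, $0<r\le1$, over a funnel with closed geodesic $\{r=0\}$ is an embedded spiralling end. A vertical plane gives a polygonal end with $m=1$. For $m\ge2$, take the Scherk graph of \cite{CR} over a regular ideal $2m$-gon. If $M$ has an end of infinite area, that end contains a hyperbolic half-plane, in which we can place the polygon. We obtain a complete \emph{embedded} plane in $\mathcal M$ with total curvature $2\pi(1-m)$.
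\end{remark}

We now turn to surfaces whose total curvature is not assumed to be finite.

\begin{theorem}\label{short}
There is a universal constant $h_0>0$ such that the following holds for every complete oriented hyperbolic surface $M$ and every $h\le h_0$.
\begin{enumerate}
\item A complete embedded minimal annular end in $M\times\sh$ either has finite total curvature or satisfies $n_3\ne0$ outside a compact set.
\item A complete embedded minimal plane in $M\times\sh$ satisfies $n_3\ne0$ everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $h_0=\min\{h_1,1/(4\Lambda^2)\}$ and put $\kappa=\Lambda h\le1/(4\Lambda)$.

Let $E$ be an embedded end of infinite total curvature. By Lemma \ref{inj}, we may apply Lemma \ref{sep} on a set $U$ containing the $\varrho$-neighborhood of a subend $E'$. Let $p\in E'$ be far from $\partial E'$, and put
$$J=\lfloor d(p,\partial E')/\varrho\rfloor-1,\qquad a_j=\sup_{B(p,j\varrho)}|n_3| .$$
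For $1\le j\le J$, inequality \eqref{harnack} gives $|\phi|\le\Lambda^j|\phi(p)|$ on $B(p,j\varrho)$. Applying \eqref{compare} at the points of this ball, we get
$$a_j\le\Lambda^j|\phi(p)|+\kappa a_{j+1}.$$
We iterate this inequality and use $a_{J+1}\le1$. Together with \eqref{compare} at $p$, this yields
\begin{equation}\label{iterate}
|n_3(p)-\phi(p)|\le\kappa a_1\le|\phi(p)|\sum_{j=1}^J(\kappa\Lambda)^j+\kappa^{J+1}\le\tfrac13|\phi(p)|+(4\Lambda)^{-J}.
\end{equation}

On the other hand, $|\phi|$ has a positive lower bound on the compact curve $\partial E'$. Applying \eqref{harnack} along a shortest path from $p$ to $\partial E'$ gives $|\phi(p)|\ge c\Lambda^{-J}$, with $c>0$ independent of $p$. Hence
$$|n_3(p)-\phi(p)|\le\big(\tfrac13+c^{-1}4^{-J}\big)|\phi(p)|<|\phi(p)|$$
once $J$ is large. So $n_3\ne0$ outside a compact set.

A complete plane with $K\le0$ has infinite injectivity radius. In that case \eqref{iterate} holds for all $p$ and all $J$. Letting $J\to\infty$ proves item 2.
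\end{proof}

\begin{corollary}\label{cor}
Let $M$ be a complete oriented hyperbolic surface of finite topology, let $h\le h_0$, and let $\Sigma\subset M\times\sh$ be a properly embedded minimal surface of finite topology. Then each end of $\Sigma$ is horizontal, vertical, helicoidal, or a finite multigraph over an end of $M$ of infinite area.

The total curvature is finite if and only if $F(\Sigma)$ contains no neighborhood of an end of infinite area. In that case it equals $2\pi\chi(\Sigma)$.
\end{corollary}

\begin{proof}
By Theorem \ref{ends}, an end of finite total curvature is of one of the first three types. An end of infinite total curvature lies in some $\mathcal M_-$ by Lemma \ref{linear}. By Theorem \ref{short}, $F$ is a proper local diffeomorphism on a subend. It is therefore a finite covering of $\{r\ge R\}$ for large $R$.

If the total curvature is finite, all ends in $\mathcal M_-$ are vertical. Their projections stay at bounded distance from finitely many divergent half-geodesics, so they cover no set $\{r\ge R\}$. The value of the total curvature is given by Theorem \ref{formula}.
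\end{proof}

For immersed ends and arbitrary $h$, the area growth decides whether the total curvature is finite.

\begin{theorem}\label{gap}
Let $h>0$, let $E$ be a properly immersed annular end in $\mathcal M_-$, and put $\mathcal A(R)=\area(E\cap\{r\le R\})$. The following are equivalent:
\begin{enumerate}
\item $\liminf_{R\to\infty}e^{-R}\mathcal A(R)=0$;
\item $E$ has finite total curvature;
\item $E$ is a vertical end and $\mathcal A(R)=O(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{ends}, item 2 implies that $E$ is vertical over a divergent half-geodesic. Then $r=u+O(1)$ on $E$, and its metric is asymptotic to that of a flat half-cylinder. This gives item 3, which clearly implies item 1.

Assume item 1. By the coarea formula, there are regular values $r_i\to\infty$ such that $E\cap\{r=r_i\}$ has length $o(e^{r_i})$. Choose a component $\alpha_i$ that is essential in $E$. The variation of $\xi$ along $\alpha_i$ tends to zero. So the holonomy is trivial, and $F$ lifts to a proper map $\widetilde F:E\to\hh$.

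The curve $\widetilde F(\alpha_i)$ has length $o(e^{r_i})$ and lies at distance at least $r_i-C$ from a fixed point. Its visual diameter therefore tends to zero. Along a subsequence these curves converge to one ideal point, which we place at $\infty$.

Consider an open Euclidean half-disk centered on $\{y=0\}$ and disjoint from $\widetilde F(\partial E)$. Its complement is convex and contains $\widetilde F(\alpha_i)$ for large $i$. By the convex hull property for harmonic maps, the complement contains the image of the annulus between $\partial E$ and $\alpha_i$, and hence all of $\widetilde F(E)$. Using all such half-disks, we find
$$\widetilde F(E)\subset\{|x|\le C,\ y\ge1/C\}.$$
Properness now gives $y\to\infty$, and Lemma \ref{linear} gives item 2.
\end{proof}

\begin{remark}
The growth condition in Theorem \ref{gap} is optimal. A horizontal slice of $\mathcal M_-$ has infinite total curvature, and its area $\mathcal A(R)$ is comparable to $e^R$.
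\end{remark}

\begin{remark}
Theorem \ref{short} and Corollary \ref{cor} need both embeddedness and a bound on $h$. Let $(r,\xi)$ be Fermi coordinates about a geodesic of $\hh$. For $d>1$, consider the translation invariant minimal plane of \cite{ST}:
$$\cosh r=\frac d{\cos\theta},\qquad t=\int_0^\theta\frac{d\sigma}{\sqrt{1-d^{-2}\cos^2\sigma}},\qquad r>0,\quad|\theta|<\frac\pi2,\quad\xi\in\rr .$$
It projects properly into a half-plane and has infinite total curvature, and $n_3=0$ along the divergent curve $\{\theta=0\}$. Its height tends to $\pi$ as $d\to\infty$.

Place the half-plane in an end of $M$ of infinite area, so that it covers no neighborhood of that end. For every $h$, this gives a properly immersed plane in $\mathcal M$ that violates the conclusions of both statements. For $h>\pi$ and $d$ large, the plane is embedded.

The optimal $h_0$ therefore lies in $(0,\pi]$. It is natural to expect that it equals $\pi$, but the proof above does not show this.
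\end{remark}

\end{document}
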